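\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThB}{Theorem B}
\numberwithin{equation}{section}

\newcommand{\dR}{\mathbb R}
\newcommand{\dC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\fe}{\mathfrak e}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\lspan}{span}

\begin{document}

\title[Indefinite Sturm--Liouville systems]{Indefinite Sturm--Liouville systems:\\
half-range defect and resolvent growth\\ without a Riesz basis}
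\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the expression $-\sigma w^{-1}(r^{-1}f')'$, where $r$ and $w$ are positive definite $n\times n$ matrix functions and $\sigma=\pm1$. For a regular problem with one turning point we prove that the half-range eigenfunctions span a subspace of codimension at most $n-1$, and that this bound is attained. So half-range completeness fails already for $n=2$. For the same weights, weak solutions of the two-way diffusion equation are not unique. We also construct a $2\times2$ system and a scalar operator of order four which are positive in a Krein space, have discrete spectrum and satisfy the linear resolvent growth condition, but are not similar to self-adjoint operators.
\end{abstract}

\subjclass[2020]{Primary 47B50, 34B24; Secondary 34L10, 35M12, 46C20}
\keywords{Krein space, indefinite weight, half-range completeness, Riesz basis, linear resolvent growth, singular critical point}

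\maketitle
\tableofcontents

\section{Introduction}

Let $r$ and $w$ be locally summable functions on an interval $I$ whose values are positive definite $n\times n$ matrices. Let $\sigma:I\to\{-1,1\}$ have isolated sign changes, called turning points. This paper is about the differential expression
\begin{equation}\label{eq:a}
\mathfrak a(f):=-\sigma\,w^{-1}\bigl(r^{-1}f'\bigr)'.
\end{equation}
For $n=1$ and $\sigma(x)=\sgn x$ it is the expression in polar form studied by \'Curgus, Derkach and Trunk \cite{CDT}.

In the situations considered below, $\mathfrak a$ generates an operator $A$ with compact resolvent in the Hilbert space $L^2_w(I)$. This operator is self-adjoint and positive for the indefinite inner product
\[
[f,g]:=\int_I\sigma\,\langle wf,g\rangle\,dx .
\]
Its eigenvalues are real and its eigenfunctions are complete. The theory is concerned with three finer properties.
\begin{enumerate}
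\item[(Ri)] \emph{Riesz basis property}: $L^2_w(I)$ has a Riesz basis of eigenfunctions. Equivalently, $A$ is similar to a self-adjoint operator.
\item[(LRG)] \emph{Linear resolvent growth}: $\|(A-z)^{-1}\|\le C/|\im z|$ for all $z\in\dC\setminus\dR$.
\item[(HR)] \emph{Half-range completeness}: $d_+=d_-=0$. Here $d_\pm$ is the codimension in $L^2_w(\{\sigma=\pm1\})$ of the closed span of the restrictions of the eigenfunctions with eigenvalues in $\dR_\pm$.
\end{enumerate}
Each of them implies the next, see Proposition~\ref{pr:chain}.

The subject began with (HR). It is the property needed to solve, by separation of variables, the two-way diffusion equation
\begin{equation}\label{eq:pde}
\sigma w\,U_t=(r^{-1}U_x)_x,\qquad 0<t<T,
\end{equation}
with $U(0,\cdot)$ prescribed on $\{\sigma=1\}$ and $U(T,\cdot)$ prescribed on $\{\sigma=-1\}$. Baouendi and Grisvard \cite{BG} proved existence and uniqueness of weak solutions for the scalar weight $x$. Beals \cite{Be} obtained (HR), together with (Ri), for scalar weights that behave like a power at the turning points; see also \cite{KKLZ}. \'Curgus and Langer \cite{CL} treated equations of higher order and identified (Ri) with the regularity of the critical point $\infty$. A recent account of the Krein space background is \cite{BPT}.

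Volkmer \cite{Vo} discovered that (Ri) can fail, and explicit weights were then found in \cite{AP,Fl}. The odd scalar weights with (Ri) were described by Parfenov \cite{Pa}, and Kostenko \cite{Ko13,Ko14} showed that for odd weights (Ri) and (LRG) are equivalent. In \cite{CDT}, which builds on \cite{CD}, the symmetry assumption was removed for scalar expressions in polar form with one turning point. There (Ri) is shown to be equivalent to a condition on two Weyl functions which, by Karabash and Kostenko \cite{KK}, follows from (LRG).

This leads to two questions about differential operators that are positive in a Krein space. Can (HR) fail at all? Does (LRG) always imply (Ri)? For abstract operators, related pathologies are well known \cite{La,MY,NT}, but we know of no differential operator in the literature that settles either question. We answer both.

\begin{ThA}
Let $I=(-1,1)$, $\sigma(x)=\sgn x$ and $r,w\in L^1(I)$. Let $A$ be the operator generated by \eqref{eq:a} with the boundary conditions $f(\pm1)=0$.
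\begin{enumerate}
\item[(a)] We have $d_+\le n-1$ and $d_-\le n-1$.
\item[(b)] For every $n\ge2$ there is a real weight $w$ such that, with $r$ the identity matrix, $d_+=n-1$. In particular, {\rm(HR)} fails.
\item[(c)] For the coefficients in {\rm(b)} and every $T\in(0,\infty)$, equation \eqref{eq:pde} with zero data has at least $n-1$ linearly independent weak solutions in $L^2\bigl((0,T);H^1_0(I;\dC^n)\bigr)$.
\end{enumerate}
\end{ThA}

For $n=1$, part (a) says that nothing is lost. The point of the theorem is that this ends at $n=2$, even for a regular problem with a single turning point. Weak solutions are defined in \eqref{eq:weak}.

\begin{ThB}
There is a function $\sigma:[0,\infty)\to\{-1,1\}$ with isolated sign changes for which each of the following classes contains an operator that is self-adjoint and positive in the Krein space, has compact resolvent, satisfies {\rm(LRG)}, and does not have property {\rm(Ri)}.
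\begin{enumerate}
\item[(a)] Systems \eqref{eq:a} with $n=2$, real piecewise constant $r$ and $w$, and the boundary condition $f(0)=0$.
\item[(b)] Scalar operators $\sigma w^{-1}\bigl((py'')''-(p_1y')'+p_0y\bigr)$ with smooth real $p>0$, $p_1$, $p_0$, piecewise constant $w>0$, and the boundary conditions $y(0)=y'(0)=0$.
\end{enumerate}
In both cases the condition at infinity is the natural one for the energy form.
\end{ThB}

So the size of the resolvent does not decide whether the critical point $\infty$ of an ordinary differential operator is regular. The examples in Theorem~B have infinitely many turning points. The theorem makes no claim about finitely many turning points or about scalar expressions of order two.

The weight in Theorem~A(b) rests on the effect behind the examples in \cite{Vo,AP,Fl}. If positive and negative masses cancel very close to the turning point, then a function can be changed there at almost no cost for its eigenfunction coefficients. For systems, the cancellation can be confined to one direction that changes from scale to scale. This lets us deform a negative vector into a vector supported on the positive half of $I$. Part (a) is an entire function argument of the classical type; compare the bound for the defect of mixed systems in \cite{BBB}.

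Theorem~B comes from Sawyer's observation \cite{Sa} that the Muckenhoupt condition does not imply the two-dimensional Hardy inequality. In our construction the two variables are position and frequency. Property (LRG) tests one frequency at a time and sees only the Muckenhoupt condition, whereas (Ri) requires the full inequality.

Section~\ref{sec:2} contains the abstract facts that we need. Theorem~A is proved in Section~\ref{sec:3} and Theorem~B in Section~\ref{sec:4}. An elementary local estimate is deferred to Appendix~\ref{app}.

\subsection{Notation}
Inner products are linear in the first argument. We write $\fe[u]$ for $\fe[u,u]$ and $e_1,e_2,\dots$ for standard basis vectors. For $\eta=(\eta^1,\eta^2)^\top\in\dR^2$ we put $\eta^\perp=(-\eta^2,\eta^1)^\top$. Inequalities between matrices or vectors in Subsection~\ref{ss:model} are entrywise. Constants $C$ may change from line to line.

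\section{Preliminaries}\label{sec:2}

\subsection{Positive operators in Krein spaces}
Let $\cH$ be a Hilbert space, let $J=P_+-P_-$ be a self-adjoint unitary operator, and put $\cH_\pm=P_\pm\cH$ and $[f,g]=\langle Jf,g\rangle$. Let $\fe$ be a closed, densely defined, positive definite form whose domain $\cV$ is compactly embedded in $\cH$. Define $A$ by $[Af,v]=\fe[f,v]$ for $v\in\cV$. For \eqref{eq:a}, the operator $J$ is multiplication by $\sigma$ and $\fe[f]=\int\langle r^{-1}f',f'\rangle\,dx$.

The operator $A^{-1}$ is compact, injective and self-adjoint in the Hilbert space $(\cV,\fe)$. Hence $\cV$ has an $\fe$-orthogonal basis $(h_k)$ with
\[
Ah_k=\lambda_kh_k,\qquad [h_k,h_l]=\delta_{kl}\sgn\lambda_k,\qquad \fe[h_k]=|\lambda_k|.
\]
For $f\in\cH$ let $\wh f=([f,h_k])_k$, and let $\wh f_\pm$ be the part of $\wh f$ with $\pm\lambda_k>0$. Accordingly $\ell^2=\ell^2_+\oplus\ell^2_-$. In this notation
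\[
d_\pm=\dim\{g\in\cH_\pm:\wh g_\pm=0\}.
\]
Put $\|f\|_*=\sup\{|[f,v]|:\fe[v]\le1\}$. Expanding $v\in\cV$ in the basis $(h_k)$, we get for $f\in\cH$
\begin{equation}\label{eq:pars}
[f,v]=\sum_k(\sgn\lambda_k)\wh f_k\overline{\wh v_k},\quad
\fe[v]=\sum_k|\lambda_k||\wh v_k|^2,\quad
\|f\|_*^2=\sum_k\frac{|\wh f_k|^2}{|\lambda_k|}.
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:interp}
\|\wh v\|^2\le\fe[v]^{1/2}\|v\|_*,\qquad v\in\cV.
\end{equation}

\subsection{Resolvent growth}
For $t>0$ and $u\in\cV$ define
\[
|u|_t=\sup\bigl\{|[u,v]|:\|v\|^2+t\fe[v]\le1\bigr\},\qquad
\Theta_t(u)=(t\fe[u])^{1/2}+|u|_t.
\]
We use the following variant of Volkmer's inequality \cite{Vo,Ko14}:
\begin{equation}\label{eq:V}
\|u\|\le C\,\Theta_t(u)\qquad\text{for all } t>0,\ u\in\cV.
\end{equation}

\begin{lemma}\label{le:V}
Inequality \eqref{eq:V} implies {\rm(LRG)}. Conversely, if $y\|(A-iy)^{-1}\|\le K$ for all $y>0$, then \eqref{eq:V} holds with $C=(K^2+K)^{1/2}$.
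\end{lemma}

\begin{proof}
Let $f=(A-z)u$, $t=1/|z|$ and $a=\|f\|/|\im z|$. We have
\[
\fe[u,v]-z[u,v]=[f,v],\qquad v\in\cV.
\]
The choice $v=u$ gives first $|[u,u]|\le a\|u\|$ and then $t\fe[u]\le2a\|u\|$. A general $v$ gives $|u|_t\le a+(t\fe[u])^{1/2}$. So \eqref{eq:V} yields $\|u\|\le(2C+8C^2)a$.

For the converse let $y=1/t$ and $v=y(A-iy)^{-1}Ju$. Then $\|v\|\le K\|u\|$ and
\[
t\fe[v,\phi]-i[v,\phi]=\langle u,\phi\rangle,\qquad \phi\in\cV.
\]
The choice $\phi=v$ gives $t\fe[v]\le K\|u\|^2$. The choice $\phi=u$ then gives $\|u\|^2\le(K^2+K)^{1/2}\|u\|\,\Theta_t(u)$.
\end{proof}

\begin{proposition}\label{pr:chain}
{\rm(Ri)} implies {\rm(LRG)}, and {\rm(LRG)} implies {\rm(HR)}.
\end{proposition}

\begin{proof}
The first implication is clear. Assume (LRG), and let $g\in\cH_+$ and $\wh g_+=0$. The vectors $g_y=-iy(A-iy)^{-1}g\in\cV$ also have no coefficients with $\lambda_k>0$, so $[g_y,g_y]\le0$ by \eqref{eq:pars}. By (LRG), $g_y\to g$ as $y\to\infty$. Hence $\|g\|^2=[g,g]\le0$. The proof of $d_-=0$ is the same.
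\end{proof}

\subsection{A bound for the sign of $A$}
The next lemma is a quantitative, finite-dimensional form of \'Curgus' regularity criterion \cite{Cu}.

\begin{lemma}\label{le:W}
Let $\dim\cH<\infty$ and $S=\sgn A$. Suppose that an operator $W$ satisfies, with $c,C>0$,
\begin{equation}\label{eq:W}
[Wu,u]\ge c\|u\|^2,\qquad \fe[Wu]\le C^2\fe[u],\qquad u\in\cH.
\end{equation}
Then $\|S\|\le C/c$.
\end{lemma}

\begin{proof}
The operator $SW$ is self-adjoint for the definite inner product $[S\cdot,\cdot]$. Its spectral radius is at most $C$, because $S$ preserves $\fe$. Therefore $c\|u\|^2\le[Wu,u]\le C[Su,u]$. Replacing $u$ by $Su$ we obtain $c\|Su\|^2\le C\|u\|\|Su\|$.
\end{proof}

\section{Half-range completeness}\label{sec:3}

In this section $A$ is the operator of Theorem~A.

\subsection{The upper bound}
\begin{proof}[Proof of Theorem~{\rm A(a)}]
By symmetry it suffices to consider $d_+$. Let $Y(x,z)$ be the $n\times n$ matrix solution on $[0,1]$ of
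\[
-(r^{-1}Y')'=zwY,\qquad Y(1,z)=0,\qquad (r^{-1}Y')(1,z)=-1 .
\]
It is entire in $z$, with $\|Y(x,z)\|\le Ce^{C|z|^{1/2}}$, and $Y(x,0)=\int_x^1r$. Let $B$ be the self-adjoint operator $-w^{-1}(r^{-1}f')'$ in $\cH_+=L^2_w(0,1)$ with Dirichlet conditions, and let $\mu_1\le\mu_2\le\cdots$ be its eigenvalues. Since $B$ is self-adjoint, these are the zeros of $\det Y(0,\cdot)$, with the same multiplicities. Thus
\[
\det Y(0,z)=\det Y(0,0)\prod_k(1-z/\mu_k).
\]
Let $\lambda_1^+\le\lambda_2^+\le\cdots$ be the positive eigenvalues of $A$. The max-min principle for the quotient $[v,v]/\fe[v]$, restricted to $\cV\cap\cH_+$, gives $\lambda_k^+\le\mu_k$.

Suppose that $g_1,\dots,g_n\in\cH_+$ are linearly independent and orthogonal to all eigenfunctions with positive eigenvalues. Let $\mathbf g$ be the matrix function with these columns, and put
\[
G(z)=\int_0^1Y(x,\bar z)^*w(x)\mathbf g(x)\,dx .
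\]

\noindent{\bf 1.} \emph{The matrix $G(0)$ is invertible.}
Let $G(0)a=0$ and $g=\mathbf ga$. Let $f$ vanish on $[-1,0]$ and solve $-(r^{-1}f')'=wg$ on $(0,1)$ with zero initial data at $0$. Then $f(1)=-G(0)a=0$. So $f\in\dom A$ and $Af=g$, whence $\wh f_+=0$. By \eqref{eq:pars}, $\|f\|^2=[f,f]\le0$. Thus $g=0$ and $a=0$.

\noindent{\bf 2.} \emph{Zeros of $\det G$.}
Let $\lambda>0$ be an eigenvalue of multiplicity $m$. On $(0,1)$ its eigenfunctions have the form $Y(\cdot,\lambda)a$, where $a$ runs through an $m$-dimensional space, and $a^*G(\lambda)=0$ for these $a$. So $\det G$ has a zero of order at least $m$ at $\lambda$. By Hadamard's theorem and Step~1,
\[
E(z)=\det G(z)\Big/\prod_k(1-z/\lambda_k^+)
\]
is an entire function of order at most $1/2$ with $E(0)\ne0$.

\noindent{\bf 3.} \emph{Decay on the imaginary axis.}
Put $\Psi(x,z)=Y(x,z)Y(0,z)^{-1}$. Column by column, $\Psi(\cdot,z)=B(B-z)^{-1}\Psi(\cdot,0)$. Hence $\Psi(\cdot,iy)\to0$ in $L^2_w(0,1)$ as $|y|\to\infty$. Since $\lambda_k^+\le\mu_k$,
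\[
|E(iy)|\le C\,\Bigl|\det\int_0^1\Psi(x,-iy)^*w\,\mathbf g\,dx\Bigr|\to0 .
\]
The Phragm\'en--Lindel\"of principle in the left and right half-planes shows that $E$ is bounded. So $E=0$, which contradicts Step~2.
\end{proof}

\subsection{Vectors with the wrong sign}
If (Ri) holds, then $\|\wh g_+\|^2-\|\wh g_-\|^2=\|g\|^2$ for $g\in\cH_+$. We will construct vectors for which the left-hand side is negative. The next lemma shows what this implies.

\begin{lemma}\label{le:wrong}
Let $\cG\subset\cH_+$ be a $d$-dimensional subspace such that $\wh g\in\ell^2$ and $\|\wh g_+\|<\|\wh g_-\|$ for all nonzero $g\in\cG$. Then
\begin{enumerate}
\item[(i)] $d_+\ge d$;
\item[(ii)] the closure of $\{\wh v_-:v\in\cV\cap\cH_-\}$ has codimension at least $d$ in $\ell^2_-$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that a linear set $\cN\subset\ell^2_-$ satisfies
\begin{equation}\label{eq:N}
|\langle\wh g_-,a\rangle|\le\|\wh g_+\|\,\|a\|,\qquad g\in\cG,\ a\in\cN.
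\end{equation}
Then $\overline\cN$ has codimension at least $d$. Otherwise $\wh g_-\in\overline\cN$ for some nonzero $g\in\cG$, and \eqref{eq:N} would give $\|\wh g_-\|\le\|\wh g_+\|$.

(i) Consider the finite combinations $p$ of eigenfunctions with negative eigenvalues such that $P_+p$ lies in the closed span of $\{P_+h_k:\lambda_k>0\}$. Let $\cN$ be the set of the sequences $\wh p$. It has codimension at most $d_+$ among the finitely supported sequences, so $\overline\cN$ has codimension at most $d_+$ in $\ell^2_-$.

For such a $p$, choose finite combinations $q_j$ of eigenfunctions with positive eigenvalues with $P_+(q_j-p)\to0$. Then
\[
\|\wh q_j\|^2-\|\wh p\|^2=[q_j-p,q_j-p]\le\|P_+(q_j-p)\|^2\to0 .
\]
For $g\in\cG$ this gives
\[
|\langle\wh g_-,\wh p\rangle|=|[g,p]|=\lim_j|[g,q_j]|\le\|\wh g_+\|\|\wh p\|,
\]
which is \eqref{eq:N}.

(ii) If $v\in\cV\cap\cH_-$ and $g\in\cG$, then $[g,v]=0$ and $[v,v]\le0$. By \eqref{eq:pars},
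\[
|\langle\wh g_-,\wh v_-\rangle|=|\langle\wh g_+,\wh v_+\rangle|\le\|\wh g_+\|\|\wh v_-\|,
\]
which is again \eqref{eq:N}.
\end{proof}

\subsection{The weight}
Theorem~A(b) follows from part (a), Lemma~\ref{le:wrong}(i) and the next proposition.

\begin{proposition}\label{pr:weight}
Let $n\ge2$ and let $r$ be the identity matrix. There is a real positive definite weight $w\in L^1(-1,1)$ for which the hypothesis of Lemma~{\rm\ref{le:wrong}} holds with $d=n-1$.
\end{proposition}

\begin{proof}
In this proof the constants depend only on $n$.

\noindent{\bf 1.} \emph{The masses.}
Continue the basis of $\dR^n$ periodically, $e_{m+n}=e_m$. For $m\ge1$ put $b_m=4^{-m}e_m$, $\kappa_m=(1+4^m)^{1/2}$ and
\[
u_m^+=2^mb_m+\kappa_mb_{m+n-1},\qquad u_m^-=\kappa_mb_m+2^mb_{m+n-1}.
\]
Then $|u_m^\pm|\le C2^{-m}$ and
\[
u_m^+(u_m^+)^\top-u_m^-(u_m^-)^\top=b_{m+n-1}b_{m+n-1}^\top-b_mb_m^\top .
\]
Hence
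\[
B_m:=\sum_{k\ge m}\bigl(u_k^+(u_k^+)^\top-u_k^-(u_k^-)^\top\bigr)=-\sum_{j=m}^{m+n-2}b_jb_j^\top .
\]
So $B_m$ has a one-dimensional kernel, and this kernel turns as $m$ increases.

Let $a=(a_1,\dots,a_{n-1})$ be a unit vector in $\dC^{n-1}$. Continue it by
\[
a_{m+n-1}=-2^{-m}\kappa_ma_m,\qquad m\ge1.
\]
As $\prod_m2^{-m}\kappa_m<2$, we have $|a_m|\le2$. Put
\[
c_m=\sum_{j=m}^{m+n-1}4^ja_je_j .
\]
Then $|c_m|\le C4^m$ and $b_j^\top c_m=a_j$ for $m\le j\le m+n-1$. It follows that
\begin{gather}
(u_m^-)^\top c_m=0,\qquad (u_m^+)^\top c_m=-2^{-m}a_m,\label{eq:c1}\\
B_{m+1}c_{m+1}=B_{m+1}c_m,\qquad |B_mc_m|\le C4^{-m},\qquad \langle B_1c_1,c_1\rangle=-1.\label{eq:c2}
\end{gather}

\noindent{\bf 2.} \emph{The weight.}
Let $0<\eps\le1/2$, $s_0=1$ and $s_m=\eps^42^{-12m}s_{m-1}$. For $m\ge1$ define
\[
w^0(x)=s_m^{-1}u_m^\pm(u_m^\pm)^\top\qquad\text{if } s_m<\pm x<2s_m,
\]
and let $w^0=0$ elsewhere. Let $\alpha(x)=s_m$ if $s_m<|x|\le s_{m-1}$. Then $w=w^0+\alpha\cdot1$ is summable and positive definite a.e. The function $\alpha$ is even and $\int_0^{s_{m-1}}\alpha\le s_m$. Integration by parts shows that
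\begin{equation}\label{eq:prim}
\|f\|_*\le\Bigl\|\int_{-1}^x\sigma wf\Bigr\|_{L^2(-1,1)}.
\end{equation}

\noindent{\bf 3.} \emph{The deformation.}
For $m\ge0$ let $\chi_m$ be the even piecewise linear function which equals $1$ for $|x|\le s_m/2$ and $0$ for $|x|\ge s_m$. For $m\ge1$ let $\phi_m^\pm\in\cV$ be the part of $(\chi_{m-1}-\chi_m)c_m$ on $\pm x>0$. The support of $\phi_m^\pm$ meets only the $m$-th mass of $w^0$, and $\phi_m^\pm=c_m$ on that mass. By \eqref{eq:c1} and $\sum16^ms_m<\infty$, the series
\[
g=\sum_{m\ge1}\phi_m^+
\]
converges in $\cH_+$. Define elements of $\cV$ by
\[
f_m=\sum_{k=1}^m\phi_k^++\chi_mc_{m+1},\qquad m\ge0.
\]
Then $f_m-f_{m-1}=\delta_m-\phi_m^-$, where $\delta_m=\chi_m(c_{m+1}-c_m)$.

The function $\sigma w^0\delta_m$ is supported in $|x|\le2s_{m+1}$ and has $L^1$-norm at most $C4^m$. Its integral is $B_{m+1}(c_{m+1}-c_m)$, which is zero by \eqref{eq:c2}. The function $\alpha\delta_m$ has $L^1$-norm at most $C4^ms_{m+1}$. So \eqref{eq:prim} gives $\|\delta_m\|_*\le C4^ms_{m+1}^{1/2}$.

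By \eqref{eq:c1} we have $w^0\phi_m^-=0$, and therefore $\|\phi_m^-\|_*\le C4^ms_m$. Both $\fe[\delta_m]$ and $\fe[\phi_m^-]$ are at most $C16^m/s_m$. Now \eqref{eq:interp} yields
\[
\|\wh f_m-\wh f_{m-1}\|\le C4^m\bigl((s_{m+1}/s_m)^{1/4}+s_m^{1/4}\bigr)\le C\eps2^{-m}.
\]

\noindent{\bf 4.} \emph{The limit.}
By \eqref{eq:prim} and \eqref{eq:c2},
\[
\|\chi_mc_{m+1}\|_*\le C\bigl(4^{-m}+4^ms_{m+1}^{1/2}\bigr)\to0 .
\]
Hence $\wh f_m\to\wh g$ coordinatewise. By Step~3, $\wh g\in\ell^2$ and $\|\wh g-\wh f_0\|\le C\eps$. Also $\|\wh f_0\|\le C$ by \eqref{eq:interp}. Since $\alpha$ and $\chi_0$ are even,
\[
\|(\wh f_0)_+\|^2-\|(\wh f_0)_-\|^2=[f_0,f_0]=\langle B_1c_1,c_1\rangle=-1 .
\]
Thus $\|\wh g_+\|^2-\|\wh g_-\|^2\le-1+C\eps$. This is negative for a small $\eps$ that does not depend on $a$. Finally, $g$ depends linearly on $a$, so these vectors span a space $\cG$ of dimension $n-1$ with the required property.
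\end{proof}

\subsection{The two-way diffusion equation}
Following \cite{BG}, we call $U\in L^2((0,T);\cV)$ a weak solution of \eqref{eq:pde} with zero data if
\begin{equation}\label{eq:weak}
\int_0^T\bigl(\fe[U,\Phi]-[U,\Phi_t]\bigr)\,dt=0
\end{equation}
for all $\Phi\in C^1([0,T];\cV)$ with $\Phi(0)\in\cH_+$ and $\Phi(T)\in\cH_-$.

\begin{proof}[Proof of Theorem~{\rm A(c)}]
For $a=(a_+,a_-)\in\ell^2$ define $U$ by
\[
\wh U_k(t)=e^{-\lambda_kt}a_k\quad(\lambda_k>0),\qquad
\wh U_k(t)=e^{\lambda_k(T-t)}a_k\quad(\lambda_k<0).
\]
By \eqref{eq:pars}, $\int_0^T\fe[U]\,dt\le\|a\|^2/2$. Let $Z=\diag(e^{-|\lambda_k|T})$, so that $\|Z\|<1$. We have $\wh U(0)=(a_+,Za_-)$ and $\wh U(T)=(Za_+,a_-)$.

If $v\in\cV\cap\cH_\pm$, then $\|\wh v_\mp\|\le\|\wh v_\pm\|$. So there are contractions $K_\pm:\ell^2_\pm\to\ell^2_\mp$ with $\wh v_\mp=K_\pm\wh v_\pm$ for all such $v$. Integrating term by term, we find that the left-hand side of \eqref{eq:weak} equals
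\[
\bigl\langle a_+-K_+^*Za_-,\wh{\Phi(0)}_+\bigr\rangle+\bigl\langle a_--K_-^*Za_+,\wh{\Phi(T)}_-\bigr\rangle .
\]
Let $\zeta\in\ell^2_-$ be orthogonal to $\wh v_-$ for all $v\in\cV\cap\cH_-$. Since $\|Z\|<1$, the system
\[
a_+=K_+^*Za_-,\qquad a_--K_-^*Za_+=\zeta
\]
has a unique solution $a$, and the corresponding $U$ satisfies \eqref{eq:weak}. The map $\zeta\mapsto U$ is linear and injective. By Proposition~\ref{pr:weight} and Lemma~\ref{le:wrong}(ii), the vectors $\zeta$ form a space of dimension at least $n-1$.
\end{proof}

\section{Resolvent growth without a Riesz basis}\label{sec:4}

\subsection{A finite-dimensional model}\label{ss:model}
The forms in the next proposition describe a chain of point masses and springs in $\dC^2$. The $k$-th spring yields only in the direction $\xi_k$, and the $k$-th mass feels only the component along $\eta_k$.

\begin{proposition}\label{pr:model}
For every $N\ge1$ there are signs $\sigma_k$, numbers $d_k>0$ and nonzero vectors $\xi_k,\eta_k\in\dR^2$, $1\le k\le n_N$, with the following properties. The lower triangular matrix $\Xi=(\eta_k^\top\xi_j)_{j\le k}$ is invertible. With $J=\diag(\sigma_k)$ and $D=\diag(d_k)$, the form $\fe_N[z]=\|D^{1/2}\Xi^{-1}z\|^2$ on $\dC^{n_N}$ satisfies:
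\begin{enumerate}
\item[(i)] $\fe_N[z]\ge4^N\|z\|^2$;
\item[(ii)] inequality \eqref{eq:V} holds with a constant independent of $N$;
\item[(iii)] if an operator $W$ satisfies \eqref{eq:W}, then $C/c\ge\sqrt N/6$.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent{\bf 1.} \emph{Two orderings.}
The indices with sign $+$ are the integers $j\in\{1,\dots,2^N\}$. The indices with sign $-$ are the dyadic intervals
\[
Q=\{i2^l+1,\dots,(i+1)2^l\}\subset\{1,\dots,2^N\},\qquad 0\le l\le N.
\]
Let $H$ and $X$ be the matrices whose only nonzero entries are
\[
H_{Qj}=\tfrac16|Q|^{-1/2}\quad(j\in Q),\qquad X_{Qj}=\tfrac16|Q|^{-1/2}\quad(j\le\max Q).
\]
Applying $H$ to a constant vector shows that $\|H\|\ge\sqrt N/6$.

We order the indices in two ways, breaking ties arbitrarily. In the \emph{spatial} order the integers increase and $Q$ stands between $\max Q$ and $\max Q+1$. In the \emph{spectral} order the integers decrease and $Q$ stands between $\min Q$ and $\min Q-1$. The statement of the proposition refers to the spatial order. In Steps 1--4 we number the indices in the spectral order.

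In that order $H$ is strictly lower triangular. Let $H_m$ be its corner consisting of the entries with column $\le m<$ row. Let $j_0$ be the smallest integer among the first $m$ indices. If the entry of $H_m$ at $(Q,j)$ is nonzero, then $\min Q\le j_0\le j\le\max Q$, so $j_0\in Q$. The vectors $|Q|^{-1/2}1_Q$ with $Q\ni j_0$ have the Gram matrix $(2^{-|l-l'|/2})$, whose norm is less than $6$. Therefore
\begin{equation}\label{eq:corner}
\|H_m\|\le1/2\qquad\text{for all } m.
\end{equation}

Put $\cX_m=(1+H)\lspan\{e_1,\dots,e_m\}$. The matrix $X-H$ maps $e_j$ into the span of those $e_Q$ that precede $j$, and $He_Q=Xe_Q=0$. Hence also
\begin{equation}\label{eq:flag}
\cX_m=(1+X)\lspan\{e_1,\dots,e_m\}.
\end{equation}

\noindent{\bf 2.} \emph{The projections.}
The space $\cX_m$ is the sum of the graph of $H_m$ over the positive indices $\le m$ and the span of the $e_k$ with negative index $k\le m$. The two parts are orthogonal for both inner products, and the graph is a positive subspace by \eqref{eq:corner}. So there is a basis $(h_k)$ with
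\[
\cX_m=\lspan\{h_1,\dots,h_m\},\qquad [h_k,h_l]=\sigma_k\delta_{kl}.
\]
Write $f_{\le m}$ for the truncation of $f$ to the first $m$ indices. The $[\cdot,\cdot]$-orthogonal projection onto $\cX_m$ is
\[
E_mf=(P_-f)_{\le m}+(1+H_m)(1-H_m^*H_m)^{-1}\bigl((P_+f)_{\le m}-H_m^*f\bigr).
\]
By \eqref{eq:corner}, $\|E_m\|\le5/3$.

Let $\Lambda\ge2$ and define $A^\circ h_m=\sigma_m\Lambda^mh_m$. The form of this operator is
\[
\fe^\circ\Bigl[\sum_mc_mh_m\Bigr]=\sum_m\Lambda^m|c_m|^2 .
\]
For $y>0$ put $a_m=y/(\sigma_m\Lambda^m-iy)$ and $a_{n_N+1}=0$. Summation by parts gives
\[
y(A^\circ-iy)^{-1}=\sum_m(a_m-a_{m+1})E_m .
\]
Since $|a_m-i|\le\Lambda^m/y$ and $|a_m|\le y/\Lambda^m$, the sum $\sum|a_m-a_{m+1}|$ is bounded by an absolute constant. By Lemma~\ref{le:V}, $\fe^\circ$ satisfies \eqref{eq:V} with an absolute constant.

\noindent{\bf 3.} \emph{The sign of $A^\circ$ is large.}
Let $f\in\cH_+$ have nonnegative entries. Then
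\[
E_mf=(1+H_m)\varphi_m,\qquad \varphi_m=\sum_{i\ge0}(H_m^*H_m)^if_{\le m}.
\]
Let $\sigma_m=1$. Then $H_m$ arises from $H_{m-1}$ by adding the nonnegative $m$-th column of $H$. Hence $\varphi_m\ge\varphi_{m-1}+f_me_m$ and $H_m\varphi_{m-1}=H_{m-1}\varphi_{m-1}$. Consequently
\[
P_-(E_m-E_{m-1})f=H_m(\varphi_m-\varphi_{m-1})\ge f_mHe_m .
\]
As $\sgn A^\circ=2\sum_{\sigma_m=1}(E_m-E_{m-1})-1$, we obtain $P_-(\sgn A^\circ)f\ge2Hf$. The norm of $H$ is attained on such an $f$, so
\begin{equation}\label{eq:sign}
\|\sgn A^\circ\|\ge\sqrt N/3 .
\end{equation}

\noindent{\bf 4.} \emph{Choice of $D$.}
By \eqref{eq:flag}, for $z=\sum c_kh_k$ the $m$-th coordinate of $(1+X)^{-1}z$ has the form $\sum_{k\ge m}t_{mk}c_k$ with $t_{mm}\ne0$. Put $d_m=\Lambda^m/|t_{mm}|^2$. For $k>m$ we have $d_m^{1/2}t_{mk}\Lambda^{-k/2}\to0$ as $\Lambda\to\infty$. Hence
\[
\|D^{1/2}(1+X)^{-1}z\|^2/\fe^\circ[z]\to1
\]
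uniformly in $z\neq0$. Fix $\Lambda$ so large that this ratio lies between $2/3$ and $3/2$ and that $\fe^\circ[z]\ge2\cdot4^N\|z\|^2$.

\noindent{\bf 5.} \emph{Choice of $\xi_k$ and $\eta_k$.}
Now number the indices in the spatial order, and let $\tau>0$. If the $k$-th index is an integer, put
\[
\xi_k=(1,\tau^{-k})^\top,\qquad \eta_k=(0,\tau^k)^\top.
\]
If it is an interval $Q$, put
\[
\xi_k=(0,\tau^{-k})^\top,\qquad \eta_k=(\tfrac16|Q|^{-1/2},\tau^k)^\top.
\]
For $j\le k$ we have $\eta_k^\top\xi_j=X_{kj}+\tau^{k-j}$. So $\Xi$ has unit diagonal and $\Xi\to1+X$ as $\tau\to0$. For small $\tau$ we therefore have $\frac12\fe^\circ\le\fe_N\le2\fe^\circ$. This gives (i) and (ii). If $W$ satisfies \eqref{eq:W} for $\fe_N$, then it satisfies \eqref{eq:W} for $\fe^\circ$ with $2C$ in place of $C$. Lemma~\ref{le:W} and \eqref{eq:sign} give (iii).
\end{proof}

\subsection{The coefficients}
We treat both parts of Theorem~B together, with $q=2$ for (a) and $q=1$ for (b).

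Divide $[0,\infty)$ into consecutive intervals $I_1,I_2,\dots$. The interval $I_N$ consists, for $k=1,\dots,n_N$ in turn, of a gap, an interval $S_k$, a second gap, and an interval $M_k$. The length of $M_k$ is $3$ and the other lengths are $1$. We suppress the dependence on $N$ in this notation.

If $\sigma_k=1$, let $\omega=1/3$ on $M_k$. If $\sigma_k=-1$, let $\omega$ take the values $1,-3,1$ on the three thirds of $M_k$. In both cases $\int_{M_k}\omega=\sigma_k$. Let $\sigma=-1$ where $\omega=-3$, and $\sigma=1$ elsewhere. Let $\cH=L^2(\dR_+;\dC^q)$, and let $J$ be multiplication by $\sigma$.

For real, locally bounded $2\times q$ matrix functions $\rho$ and $\nu$ define
\begin{equation}\label{eq:Vol}
(Vh)(x)=\nu(x)^\top F(x),\qquad F(x)=\int_0^x\rho h .
\end{equation}
Our form will be
\begin{equation}\label{eq:form}
\fe[Vh]=\|h\|^2\qquad\text{on}\qquad\cV=V\cH .
\end{equation}
The model of Proposition~\ref{pr:model} corresponds to the degenerate coefficients
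\[
\rho^0=\kappa_Nd_k^{-1/2}\xi_ke_1^\top\ \text{ on } S_k,\qquad
\nu^0=\kappa_N^{-1}|\omega|^{1/2}\eta_ke_1^\top\ \text{ on } M_k,
\]
extended by zero. The numbers $\kappa_N>0$ will be chosen later.

\begin{lemma}\label{le:coef}
For any $\kappa_N,\theta_N>0$ there are $\rho$ and $\nu$ with
\[
\|\rho-\rho^0\|_{L^2(I_N)}+\|\nu-\nu^0\|_{L^2(I_N)}\le\theta_N,\qquad N\ge1,
\]
and with the following property. If $V$ is compact in $\cH$, then \eqref{eq:form} is unitarily equivalent to the form of an operator of the kind described in Theorem~{\rm B}, and
\begin{equation}\label{eq:local}
\|P_-u\|^2-\tfrac12\|P_+u\|^2\le C\,\Theta_t(u)^2+C\sum_{N,k}\Bigl|\int_{M_k}\sigma|\omega|^{1/2}u_1\Bigr|^2
\end{equation}
for all $u\in\cV$ and $t>0$. Here $u_1$ is the first component of $u$ and $C$ is absolute.
\end{lemma}

\begin{proof}
Below, $\delta$ is a small positive number depending on $N$.

\noindent{\bf 1.} \emph{The case $q=2$.}
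On each $M_k$ with $\sigma_k=-1$ let $\rho=\delta\cdot1$, and let $\nu$ have the columns
\[
\kappa_N^{-1}|\omega|^{1/2}\eta_k\qquad\text{and}\qquad\delta\,\tilde\omega^{1/2}\eta_k^\perp,
\]
where $\tilde\omega$ takes the values $1,\frac12,1$ on the three thirds. Elsewhere take invertible piecewise constant matrices close to $\rho^0$ and $\nu^0$. Put $r=\rho\rho^\top$ and $w=\nu\nu^\top$. For $u=Vh$ and $f=F$ we have
\[
\|u\|^2=\int\langle wf,f\rangle,\qquad \fe[u]=\int\langle r^{-1}f',f'\rangle .
\]
Here $f$ runs through all locally absolutely continuous functions with $f(0)=0$ and finite energy. This is the form of \eqref{eq:a}.

On $M_k$ with $\sigma_k=-1$ put $\phi_1=\kappa_N^{-1}\eta_k^\top f$ and $\phi_2=\delta(\eta_k^\perp)^\top f$. This interval contributes $\int(|\omega||\phi_1|^2+\tilde\omega|\phi_2|^2)$ to $\|u\|^2$. It contributes $\int(\gamma_1|\phi_1'|^2+\gamma_2|\phi_2'|^2)$ to $\fe[u]$, with constants $\gamma_1,\gamma_2>0$.

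\noindent{\bf 2.} \emph{The case $q=1$.}
We choose a smooth curve $\eta:[0,\infty)\to\dR^2\setminus\{0\}$ with $(\eta')^\top\eta^\perp>0$, that is, with strictly increasing polar angle. On $M_k$ let it be affine and close to $\kappa_N^{-1}\eta_k$. On $S_k$ let it be affine with $\eta^\perp$ close to $\kappa_Nd_k^{-1/2}\xi_k$. In the gaps these pieces are joined in polar coordinates, adding full turns to the angle when necessary.

Then choose $w=|\omega|$ on the intervals $M_k$, and let $w$ be a small positive constant on the rest of $I_N$. Choose a smooth $\mu>0$ which equals $1$ on each $S_k$, is constant on each $M_k$, and is small in $L^2(I_N\setminus\bigcup S_k)$. Put $\nu=w^{1/2}\eta$ and $\rho=\mu\eta^\perp$. These choices can be made so that the required closeness holds.

Let $\ell y=y''+ay'+by$ be the expression that annihilates both components of $\eta$. Its coefficients are smooth because the Wronskian $(\eta')^\top\eta^\perp$ does not vanish. For $u=Vh$ put $y=\eta^\top F$. Then $y'=(\eta')^\top F$ and $\ell y=\mu\,(\eta')^\top\eta^\perp h$. So
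\[
\|u\|^2=\int w|y|^2,\qquad \fe[u]=\int p\,|\ell y|^2,\qquad p=\bigl(\mu\,(\eta')^\top\eta^\perp\bigr)^{-2}.
\]
Here $y$ runs through all functions in $H^2_{\rm loc}[0,\infty)$ with $y(0)=y'(0)=0$ and finite energy. The corresponding expression is $\ell^+p\,\ell$, where $\ell^+$ is the formal adjoint, and it has the form stated in Theorem~B(b).

On $M_k$ we have $\ell y=y''$, and $p=:\gamma_1$ is constant. There we put $\phi_1=y$.

\noindent{\bf 3.} \emph{Proof of \eqref{eq:local}.}
In both cases $V$ is injective and has dense range, and $u_1=|\omega|^{1/2}\phi_1$ on each $M_k$ with $\sigma_k=-1$. On each of these intervals apply Lemma~\ref{le:app} with $s=t\gamma_i$, using \eqref{eq:app1} for $\phi_1$ and, if $q=2$, \eqref{eq:app2} for $\phi_2$. Then add the inequalities.

The terms with derivatives add up to at most $t\fe[u]$. Each test function $\psi$ in Lemma~\ref{le:app}, placed in the component $\phi_i$ and extended by zero, is an element $v\in\cV$ with
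\[
\|v\|^2+t\fe[v]\le3,\qquad \Bigl|\int\phi_i\overline\psi\Bigr|\le2|[u,v]| .
\]
Test functions for different intervals or components are orthogonal both in $\cH$ and for $\fe$. Hence the squares of the suprema add up to at most $12|u|_t^2$. This proves \eqref{eq:local}.
\end{proof}

\subsection{Proof of Theorem B}
Let $0<\eps\le1/2$; it will be fixed in Step~3. Choose an increasing sequence $\Lambda_N\ge1$ with $\fe_N[z]\le\Lambda_N^2\|z\|^2$.

\noindent{\bf 1.} \emph{Decoupling.}
Let $\iota_N^0:\dC^{n_N}\to\cH$ be given by $\iota_N^0z=|\omega|^{1/2}z_ke_1$ on $M_k$ and $\iota_N^0z=0$ elsewhere. Then
\begin{equation}\label{eq:i0}
\|z\|\le\|\iota_N^0z\|\le\sqrt5\,\|z\|,\qquad [\iota_N^0z,\iota_N^0z']=[z,z'].
\end{equation}
For $h\in\cH$ put
\[
\alpha_Nh=\Xi D^{-1/2}\Bigl(\int_{S_k}h_1\Bigr)_k,\qquad\text{so that}\qquad
\fe_N[\alpha_Nh]\le\|h\|^2_{L^2(I_N)}.
\]
Let $\beta_Nz$ equal $(D^{1/2}\Xi^{-1}z)_ke_1$ on $S_k$ and zero elsewhere. Then $\alpha_N\beta_N=1$ and $\|\beta_Nz\|^2=\fe_N[z]$.

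The operator $V^0=\sum_N\iota_N^0\alpha_N$ is given on each $I_N$ by \eqref{eq:Vol} with $\rho^0$ and $\nu^0$, the integration starting at the left end of $I_N$. By Proposition~\ref{pr:model}(i) its $N$-th block has norm at most $\sqrt5\,2^{-N}$. So $V^0$ is compact.

Take $\rho$ and $\nu$ from Lemma~\ref{le:coef}, with $\theta_N\le1$. The kernel of $V-V^0$ vanishes on $I_N\times I_{N'}$ for $N'>N$. For $N'<N$ its $L^2$-norm there is at most
\[
\bigl(\|\nu^0\|_{L^2(I_N)}+\theta_N\bigr)\bigl(\|\rho^0\|_{L^2(I_{N'})}+1\bigr).
\]
On $I_N\times I_N$ its $L^2$-norm is at most $\theta_N\bigl(\|\nu^0\|_{L^2(I_N)}+\|\rho^0\|_{L^2(I_N)}+1\bigr)$. The norm $\|\nu^0\|_{L^2(I_N)}$ is proportional to $1/\kappa_N$. So we can choose successively $\kappa_N$ large and $\theta_N$ small in such a way that, in the Hilbert--Schmidt norm,
\begin{equation}\label{eq:HS}
\|1_{I_N}(V-V^0)\|_2\le\eps\,2^{-N-1}\Lambda_N^{-2}.
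\end{equation}
Then $V$ is compact and $\|V\|\le2$. Hence the form \eqref{eq:form} is as in Section~\ref{sec:2}, and its operator $A$ is a positive differential operator of the required kind with compact resolvent.

\noindent{\bf 2.} \emph{Comparison with the models.}
Put $\iota_N=V\beta_N$. Since $\iota_N^0=V^0\beta_N$ and $\|\beta_N\|\le\Lambda_N$, estimate \eqref{eq:HS} gives
\begin{equation}\label{eq:ii}
\|\iota_N-\iota_N^0\|\le\eps\,2^{-N}\Lambda_N^{-1}.
\end{equation}
For a finite sequence $z=(z_N)$ put $\iota z=\sum\iota_Nz_N$. Then
\begin{equation}\label{eq:iota}
\|\iota z\|\le3\|z\|,\qquad \fe[\iota z]=\sum_N\fe_N[z_N].
\end{equation}

Define $\pi_N$ and $\pi_N^0$ by $[\pi_Nu,z]=[u,\iota_Nz]$ and $[\pi_N^0u,z]=[u,\iota_N^0z]$. By \eqref{eq:i0} we have $\pi_N^0V^0=\alpha_N$, so
\[
\pi_NVh=\alpha_Nh+\pi_N^0(V-V^0)h+(\pi_N-\pi_N^0)Vh .
\]
With \eqref{eq:HS} and \eqref{eq:ii} this gives $\fe_N[\pi_NVh]^{1/2}\le\|h\|_{L^2(I_N)}+2^{1-N}\|h\|$. Therefore
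\begin{equation}\label{eq:pi}
\sum_N\fe_N[\pi_Nu]\le9\,\fe[u],\qquad u\in\cV.
\end{equation}

\noindent{\bf 3.} \emph{The operator $A$ satisfies {\rm(LRG)}.}
Let $u\in\cV$, $t>0$ and $\Theta=\Theta_t(u)$. In this step the constants are absolute. By \eqref{eq:iota} we have $\sum_N|\pi_Nu|_t^2\le9|u|_t^2$. Together with \eqref{eq:pi} and Proposition~\ref{pr:model}(ii), this gives $\sum_N\|\pi_Nu\|^2\le C\Theta^2$. By \eqref{eq:ii},
\[
\sum_N\|\pi_N^0u\|^2\le C\Theta^2+2\eps^2\|u\|^2 .
\]
The left-hand side is the sum that appears in \eqref{eq:local}. Moreover $|[u,u]|\le\Theta(\|u\|+\Theta)$. Hence
\[
\|u\|^2=3[u,u]+4\bigl(\|P_-u\|^2-\tfrac12\|P_+u\|^2\bigr)\le C\bigl(\Theta\|u\|+\Theta^2+\eps^2\|u\|^2\bigr).
\]
Fix $\eps$ with $C\eps^2\le1/2$. Then \eqref{eq:V} holds, and (LRG) follows from Lemma~\ref{le:V}.

\noindent{\bf 4.} \emph{The operator $A$ does not have property {\rm(Ri)}.}
Suppose that it does. Then $Sh_k=(\sgn\lambda_k)h_k$ defines a bounded operator in $\cH$ with $S^2=1$. By \eqref{eq:pars}, $S$ maps $\cV$ onto itself and preserves $\fe$, and $JS\ge0$. As $\|(JS)^{-1}\|=\|S\|$, we have $[Su,u]\ge\|u\|^2/\|S\|$.

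Put $W_N=\pi_NS\iota_N$. By \eqref{eq:i0} and \eqref{eq:ii}, $\|\iota_Nz\|\ge\|z\|/2$. With \eqref{eq:iota} and \eqref{eq:pi} we get
\[
[W_Nz,z]=[S\iota_Nz,\iota_Nz]\ge\frac{\|z\|^2}{4\|S\|},\qquad \fe_N[W_Nz]\le9\,\fe_N[z].
\]
Proposition~\ref{pr:model}(iii) gives $12\|S\|\ge\sqrt N/6$ for every $N$. This is impossible, and Theorem~B is proved. \qed

\appendix

\section{A local inequality}\label{app}

Let $M=(-\frac32,\frac32)$, $M^-=(-\frac12,\frac12)$ and $M^+=M\setminus M^-$. For $l\in\{1,2\}$, $s>0$ and $\phi\in H^l(M)$ put
\[
R^2=s\int_M|\phi^{(l)}|^2+\sup\Bigl\{\Bigl|\int_{M^-}\phi\overline\psi\Bigr|^2:\ \psi\in H_0^l(M^-),\ \|\psi\|^2+s\|\psi^{(l)}\|^2\le1\Bigr\}.
\]

\begin{lemma}\label{le:app}
With an absolute constant $C$,
\begin{equation}\label{eq:app1}
3\int_{M^-}|\phi|^2\le\frac12\int_{M^+}|\phi|^2+CR^2+C\Bigl|\int_{M^+}\phi-3\int_{M^-}\phi\Bigr|^2 .
\end{equation}
If $l=1$, then also
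\begin{equation}\label{eq:app2}
\frac12\int_{M^-}|\phi|^2\le\frac12\int_{M^+}|\phi|^2+CR^2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $h=s^{1/(2l)}$, and suppose first that $h\le1/8$. Choose $\chi\in C_c^\infty(M^-)$ with $0\le\chi\le1$ and $|\chi^{(i)}|\le Ch^{-i}$ for $i\le2$, which equals $1$ at distance at least $h$ from the endpoints of $M^-$. On an interval of length $2h$, the $L^2$-norm of $\phi$ is at most $C$ times the sum of its norm on either half and $h^l\|\phi^{(l)}\|$. Hence
\[
\|\phi\|_{L^2(M^-)}^2\le C\int\chi|\phi|^2+CR^2 .
\]
For $l=2$ we have $h\|\phi'\|\le C(\|\phi\|+h^2\|\phi''\|)$ on $M^-$. So in both cases $\psi=\chi\phi$ satisfies
\[
\|\psi\|^2+s\|\psi^{(l)}\|^2\le C\bigl(\|\phi\|_{L^2(M^-)}^2+R^2\bigr).
\]
Thus $\int\chi|\phi|^2\le CR(\|\phi\|_{L^2(M^-)}+R)$. It follows that $\|\phi\|_{L^2(M^-)}\le CR$, which implies both inequalities.

Now let $h>1/8$. By Poincar\'e's inequality, $\phi$ is within $CR$ in $L^2(M)$ of a polynomial $P=a+bx$, where $b=0$ if $l=1$. We have
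\[
\int_{M^-}|P|^2=|a|^2+\tfrac1{12}|b|^2,\quad
\int_{M^+}|P|^2=2|a|^2+\tfrac{13}6|b|^2,\quad
\int_{M^+}P-3\int_{M^-}P=-a .
\]
So $P$ satisfies both inequalities with $R=0$ and with $\frac14$ in place of the factor $\frac12$ on the right. The triangle inequality transfers them to $\phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} N.L.~Abasheeva, S.G.~Pyatkov, Counterexamples in indefinite Sturm--Liouville problems, Siberian Adv. Math. 7 (1997), no.~4, 1--8.

\bibitem{BG} M.S.~Baouendi, P.~Grisvard, Sur une \'equation d'\'evolution changeant de type, J. Funct. Anal. 2 (1968) 352--367.

\bibitem{BBB} A.~Baranov, Yu.~Belov, A.~Borichev, Hereditary completeness for systems of exponentials and reproducing kernels, Adv. Math. 235 (2013) 525--554.

\bibitem{Be} R.~Beals, Indefinite Sturm--Liouville problems and half-range completeness, J. Differential Equations 56 (1985) 391--407.

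\bibitem{BPT} J.~Behrndt, F.M.~Philipp, C.~Trunk, On non-negative operators in Krein spaces and their perturbations, arXiv:2603.28403.

\bibitem{Cu} B.~\'Curgus, On the regularity of the critical point infinity of definitizable operators, Integral Equations Operator Theory 8 (1985) 462--488.

\bibitem{CD} B.~\'Curgus, V.~Derkach, Partially fundamentally reducible operators in Krein spaces, Integral Equations Operator Theory 82 (2015) 469--518.

\bibitem{CDT} B.~\'Curgus, V.~Derkach, C.~Trunk, Indefinite Sturm--Liouville operators in polar form, arXiv:2101.00104.

\bibitem{CL} B.~\'Curgus, H.~Langer, A Krein space approach to symmetric ordinary differential operators with an indefinite weight function, J. Differential Equations 79 (1989) 31--61.

\bibitem{Fl} A.~Fleige, A counterexample to completeness properties for indefinite Sturm--Liouville problems, Math. Nachr. 190 (1998) 123--128.

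\bibitem{KKLZ} H.G.~Kaper, M.K.~Kwong, C.G.~Lekkerkerker, A.~Zettl, Full- and partial-range eigenfunction expansions for Sturm--Liouville problems with indefinite weights, Proc. Roy. Soc. Edinburgh Sect. A 98 (1984) 69--88.

\bibitem{KK} I.M.~Karabash, A.~Kostenko, Indefinite Sturm--Liouville operators with the singular critical point zero, Proc. Roy. Soc. Edinburgh Sect. A 138 (2008) 801--820.

\bibitem{Ko13} A.~Kostenko, The similarity problem for indefinite Sturm--Liouville operators and the HELP inequality, Adv. Math. 246 (2013) 368--413.

\bibitem{Ko14} A.~Kostenko, On a necessary aspect for the Riesz basis property for indefinite Sturm--Liouville problems, Math. Nachr. 287 (2014) 1710--1732.

\bibitem{La} H.~Langer, Maximal dual pairs of invariant subspaces of $J$-self-adjoint operators, Mat. Zametki 7 (1970) 443--447.

\bibitem{MY} A.~McIntosh, A.~Yagi, Operators of type $\omega$ without a bounded $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 24 (1990) 159--172.

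\bibitem{NT} N.~Nikolski, S.~Treil, Linear resolvent growth of rank one perturbation of a unitary operator does not imply its similarity to a normal operator, J. Anal. Math. 87 (2002) 415--431.

\bibitem{Pa} A.I.~Parfenov, On an embedding criterion for interpolation spaces and application to indefinite spectral problems, Sib. Math. J. 44 (2003) 638--644.

\bibitem{Sa} E.~Sawyer, Weighted inequalities for the two-dimensional Hardy operator, Studia Math. 82 (1985) 1--16.

\bibitem{Vo} H.~Volkmer, Sturm--Liouville problems with indefinite weights and Everitt's inequality, Proc. Roy. Soc. Edinburgh Sect. A 126 (1996) 1097--1112.

\end{thebibliography}

\end{document}
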